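\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,enumerate,natbib}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\uU}{\underline{U}}
\newcommand{\uq}{\underline{q}}
\newcommand{\conv}{\operatorname{conv}}

\title{Managing Persuasion When Bias Is Limited:\\ The Optimality of Sliding Quotas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A receiver commits to a mechanism before consulting a sender who privately knows her state-independent bias and the experiments she can run. Bergemann, Gan and Li showed that a fixed quota minimizes worst-case regret when the bias can be anything. We identify an optimal mechanism for every convex set of biases and every family of feasible sets. It is a \emph{sliding quota}: disclosures raise a performance standard, and the quota moves only as far as this rise compensates every possible sender. Fixed quotas are optimal in all environments only if no bias is ruled out, and we characterize the environments in which they survive a finite bound on the bias. With two actions, the optimal mechanism is explicit and its regret is determined by triples of experiments.
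\end{abstract}

\noindent\textbf{\textit{JEL---}} D47, D82, D83

\section{Introduction}

\subsection{Motivation}

A decision-maker who relies on an expert rarely knows her motives exactly, but he usually knows something about them. A bank may be unable to tell how much a loan officer likes approving loans, or which screening tests she could run. It may still be confident that her taste for approvals is no stronger than her stake in repayment. This paper asks how such knowledge should be used.

The starting point is the main theorem of \citet{BGL}, henceforth BGL. Their sender shares the receiver's utility up to a state-independent bias, and she chooses from a privately known set of experiments. They prove that a \emph{quota rule}, which fixes the marginal distribution of actions, minimizes the receiver's worst-case generalized regret. The theorem assumes that every bias is possible, and that some commonly known experiment is always available and is Blackwell dominated by all the others. Its proof defeats any variation in the quota with a sender whose bias is large enough to exploit it. The smaller the variation, the larger this bias must be.

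We remove both assumptions. The bias may range over any convex set, and the family of possible feasible sets is arbitrary. Our main result is that a \emph{sliding quota rule} is optimal among all mechanisms, including randomized ones and those that elicit the bias (Theorem~\ref{thm:main}). In the lending example, the bank announces an approval rate together with a standard for expected profit. When the officer discloses a sufficiently good test, the bank raises the standard. Since she shares in the profit, the rise gives the bank a budget, which it spends on moving the approval rate. No possible officer loses from a disclosure, so the bank never needs to ask about her bias. If all biases are possible, no budget buys any movement, and the theorem of BGL follows.

We then determine when a fixed quota is enough. The theorem of BGL holds in all environments exactly when the convex hull of the bias set contains every bias, up to additive constants (Theorem~\ref{thm:domain}). For biases bounded by $B$, a static min-max problem decides, environment by environment, whether a fixed quota is optimal for large $B$ (Theorem~\ref{thm:bounded}). With two actions it is optimal for no finite $B$, unless it already does as well as a receiver who knows the sender. The loss from using it is of exact order $1/B$.

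For two actions we also solve for the optimal sliding quota (Theorem~\ref{thm:binary}). In the symmetric version of BGL's two-state example, we compute the minimal regret for every $B$. When the bias is no larger than the stake in a single decision, regret falls by about a third.

\subsection{Related Work}

The closest result is BGL's Theorem~1, together with their Theorem~2, which extends it to mechanisms that select an experiment from the sender's report. Both assume unrestricted bias. We adopt their environment, including the generalized regret of \citet{ABB}. Their appendix enlarges the set of preferences to all state-dependent utilities, whereas we shrink it. \citet{GL} study the disclosure of choice sets, with an application to persuasion, when preferences are known, feasible sets are nested, and the principal has a prior. They show that incentive compatibility amounts to a monotone promised utility. Here the sets need not be nested, and monotonicity must hold for all biases at once.

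The idea that a robust principal should make all preference types act alike is due to \citet{Frankel}. We show that a form of it survives for arbitrarily small convex sets of biases: all types agree that disclosure is desirable, although they may disagree about its order. The use of multiple verifiable proposals, and of lotteries among them, to reduce regret comes from \citet{GS}, whose principal observes the agent's payoff from each proposal. Two of our techniques are also familiar. The set iteration in Section~\ref{sec:corridor} is in the style of \citet{APS}, and minimal adjustment to stay within an interval appears in \citet{TW}.

\section{Model}

\subsection{Payoff Environment}

There are finite sets of actions $A$, with $|A|\ge2$, and states $\Omega$, and a common prior $\rho$. The receiver (he) has utility $u(a,\omega)$, extended linearly to lotteries and beliefs. The sender (she) has utility $u(a,\omega)+b(a)$, where $b\in\R^A$ is her \emph{bias}. Let
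\[
D=\max_{\omega,a,a'}\,[u(a,\omega)-u(a',\omega)].
\]
An experiment $\pi$ is a distribution of posteriors with mean $\rho$. We write $\pi_0$ for no information and $\pi_1$ for full information. The sender can run the experiments in a nonempty, weakly compact set $\Pi$.

An experiment and a measurable map from posteriors to $\Delta A$ produce an \emph{outcome} $x=(q,s)$, where $q\in\Delta A$ is the marginal distribution of actions and $s$ is the receiver's expected payoff. The sender's payoff is $v_b(x)=s+b\cdot q$. Let $X(\pi)$ be the set of outcomes of $\pi$. Allowing lotteries over experiments, let $X(\Pi)=\conv\bigcup_{\pi\in\Pi}X(\pi)$. Define
\[
u^*(\pi)=\int\max_a u(a,\mu)\,d\pi(\mu),\qquad U^*(\Pi)=\max_{\pi\in\Pi}u^*(\pi),
\]
and $U(q,\Pi)=\max\{s:(q,s)\in X(\Pi)\}$, with $U(q,\pi)=U(q,\{\pi\})$. We call $U^*(\Pi)$ the \emph{value} of $\Pi$, and an outcome in $X(\Pi)$ with this payoff a \emph{peak}. Throughout, $\|q-q'\|=\frac12\sum_a|q(a)-q'(a)|$. Proofs omitted from the text are in the Appendix.

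\begin{lemma}[Outcome Sets]\label{lem:basic}\ \\
(a) $X(\Pi)$ is compact and convex, grows with $\Pi$, and contains $(q,u(q,\rho))$ for all $q$. If $\pi$ Blackwell dominates $\pi'$, then $X(\pi')\subseteq X(\pi)$.\\
(b) The receiver's payoffs at any two outcomes differ by at most $D$. The largest and smallest payoffs compatible with $q$ in $X(\Pi)$ are $D$-Lipschitz in $q$.\\
(c) $U(q,\Pi)\ge u(q,\rho)+\min_aq(a)\cdot[U^*(\Pi)-u^*(\pi_0)]$.
\end{lemma}

\subsection{Robustness and Regret}

The receiver knows only that $b\in\cB$ and $\Pi\in\cP$, for a nonempty set $\cB\subseteq\R^A$ and a nonempty family $\cP$. BGL take $\cB=\R^A$ and the \emph{standard family}: for a given experiment $\upi$, all compact sets that contain $\upi$ and whose members Blackwell dominate it. Whenever we use the standard family, $\pi$ ranges over the experiments that dominate $\upi$.

The sender can hide experiments but cannot invent them. A \emph{mechanism} assigns an outcome $x(b,\Pi)\in X(\Pi)$ to each type, subject to
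\begin{equation}\label{eq:IC}
v_b(x(b,\Pi))\ge v_b(x(\hat b,\hat\Pi))\quad\text{for all }b,\hat b\in\cB\text{ and }\hat\Pi\subseteq\Pi\text{ in }\cP.
\end{equation}
Optimal play in any protocol, randomized or not, satisfies \eqref{eq:IC}, because a type can imitate every type with fewer experiments. In particular, this covers BGL's \emph{decision rules}, which fix an outcome in $X(\pi)$ for each $\pi$ and let the sender choose the experiment. The quota rule $q$ is the decision rule with outcomes $(q,U(q,\pi))$.

A receiver who knew $(b,\Pi)$ would obtain $U^*(\Pi)$ (BGL, Proposition~2). Write $s(b,\Pi)$ for his payoff at $x(b,\Pi)$. For $\gamma\in[0,1)$, the \emph{regret} of a mechanism is
\[
\sup_{b\in\cB,\ \Pi\in\cP}\ \gamma U^*(\Pi)-(1-\gamma)s(b,\Pi).
\]
Let $R(\cB)$ be its infimum over mechanisms. The case $\gamma=0$ is max-min utility, and $\gamma=1/2$ gives half of ordinary regret. For the standard family, let
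\[
R^Q=\min_q\sup_\pi\,[\gamma u^*(\pi)-(1-\gamma)U(q,\pi)],\qquad R^0=\sup_\pi\,(2\gamma-1)u^*(\pi).
\]
Under a quota rule every sender maximizes $U(q,\pi)$, so $R^Q$ is the regret of the best quota rule, whatever $\cB$ is. The number $R^0$ is the regret of a receiver who knows the sender. Thus $R^0\le R(\cB)\le R^Q$.

More generally, a mechanism \emph{guarantees} a target $g:\cP\to\R$ if $s(b,\Pi)\ge g(\Pi)$ for all types. Its regret is at most $r$ exactly when it guarantees
\[
g_r(\Pi)=f_r(U^*(\Pi)),\qquad\text{where } f_r(t)=\frac{\gamma t-r}{1-\gamma}.
\]

\section{Regret Minimizing Mechanism}

We define sliding quota rules, describe the outcomes from which a target can be sustained, and then prove optimality.

\subsection{Sliding Quota Rules}

Write $x'\succeq x$ if $v_b(x')\ge v_b(x)$ for every $b\in\cB$. This relation is closed and transitive. A \emph{history} is a finite chain $\Pi_0\subseteq\dots\subseteq\Pi_n$ in $\cP$ of successive disclosures. If $\cP$ has a smallest member, all histories start there.

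\begin{definition}[Sliding Quota Rules]\ \\
A \emph{sliding quota rule} assigns to each history a quota $q$ and a standard $s$ with $(q,s)\in X(\Pi_n)$. When one more disclosure changes $(q,s)$ to $(q',s')$,
\begin{equation}\label{eq:speed}
s'\ge s\qquad\text{and}\qquad b\cdot(q-q')\le s'-s\quad\text{for all }b\in\cB.
\end{equation}
The rule is \emph{tight} for $g$ if it opens with $s\ge g(\Pi_0)$, sets $s'=\max\{s,g(\Pi')\}$ when $\Pi'$ is disclosed, and keeps $q'=q$ whenever $s'=s$.
\end{definition}

The sender chooses a history within her feasible set, and the receiver implements its final outcome. He meets the standard exactly, even when he could exceed it. To ensure that a best response exists, a sender who discloses $\Pi$ may choose any point in the closure $E(\Pi)$ of the outcomes of histories ending at $\Pi$.

A history ending at $\hat\Pi\subseteq\Pi$ can be extended to $\Pi$. Hence \eqref{eq:speed} gives $\max_{E(\Pi)}v_b\ge\max_{E(\hat\Pi)}v_b$, and full disclosure is optimal for every type. Assigning each type her favorite point of $E(\Pi)$ therefore defines a mechanism. It guarantees $g$ whenever $s\ge g(\Pi_n)$ after all histories, and in particular when the rule is tight for $g$.

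\subsection{Corridors}\label{sec:corridor}

The receiver must position the quota so that he can afford to respond to whatever is disclosed next. Given a target $g$, define
\begin{align*}
C^0(\Pi)&=\{(q,s)\in X(\Pi):s\ge g(\Pi)\},\\
C^{k+1}(\Pi)&=\{x\in C^0(\Pi):\text{for each }\Pi'\supseteq\Pi\text{ in }\cP,\text{ some }y\in C^k(\Pi')\text{ has }y\succeq x\}.
\end{align*}
Thus $C^k(\Pi)$ consists of the outcomes that can withstand $k$ further disclosures. The \emph{corridor} at $\Pi$ is $C^\infty(\Pi)=\bigcap_kC^k(\Pi)$. Call a collection of sets $(Y(\Pi))_{\Pi\in\cP}$ \emph{self-sustaining} if, whenever $\Pi\subseteq\Pi'$ and $x\in Y(\Pi)$, some $y\in Y(\Pi')$ has $y\succeq x$.

\begin{lemma}[Corridors]\label{lem:corridor}\ \\
(a) The sets $C^k(\Pi)$ are compact and decrease in $k$. The collection $C^\infty$ is the largest self-sustaining collection contained in $C^0$.\\
(b) Let $k\le\infty$ and $x=(q,s)\in X(\Pi)$, and suppose $y\succeq x$ for some $y\in C^k(\Pi)$. Then some $x'=(q',s')\in C^k(\Pi)$ satisfies $x'\succeq x$ and $s'=\max\{s,g(\Pi)\}$, with $x'=x$ if $s'=s$.
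\end{lemma}

\begin{proof}
(a) Compactness and monotonicity follow by induction, since $\succeq$ is closed. Induction also shows that a self-sustaining collection contained in $C^0$ is contained in every $C^k$. If $x\in C^\infty(\Pi)$ and $\Pi'\supseteq\Pi$, the sets $\{y\in C^k(\Pi'):y\succeq x\}$ are nonempty, compact and nested. They have a common point, so $C^\infty$ is self-sustaining.

(b) Let $x'$ be the first point on the segment from $x$ to $y$ with payoff at least $g(\Pi)$. By convexity of $X(\Pi)$, we have $x'\in C^0(\Pi)$. By linearity, $y\succeq x'\succeq x$. Every continuation that serves $y$ then serves $x'$, so $x'\in C^k(\Pi)$.
\end{proof}

\subsection{The Optimality of Sliding Quota Rules}

\begin{theorem}[Optimality of Sliding Quota Rules]\label{thm:main}\ \\
Let $\cB$ be convex and let $\cP$ be arbitrary. For every target $g$, the following are equivalent:
\begin{enumerate}[(i)]
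\item some mechanism guarantees $g$;
\item $C^k(\Pi)\neq\emptyset$ for all finite $k$ and all $\Pi\in\cP$;
\item some sliding quota rule is tight for $g$.
\end{enumerate}
Moreover, for every $\gamma\in[0,1)$, a sliding quota rule attains $R(\cB)$.
\end{theorem}

One may take $g(\Pi)=\inf_bs(b,\Pi)$ for any given mechanism. So a single sliding quota matches that mechanism's worst case over biases at every $\Pi$ simultaneously. The conclusion therefore applies to any criterion that is monotone in these guarantees, such as a competitive ratio or an average under a prior on $\Pi$.

The intuition is as follows. A general mechanism may reward different biases for a disclosure in different ways. When $\cB$ is convex, one lottery over these rewards satisfies all biases, and it meets the target because each reward does. The receiver then moves toward this lottery only as far as the target requires, which saves his remaining budget for later disclosures.

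\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i)$\Rightarrow$(ii). Let $Y(\Pi)$ be the closed convex hull of $\{x(b,\Pi):b\in\cB\}$. This is a nonempty compact subset of $C^0(\Pi)$. Fix $\Pi\subseteq\Pi'$ and $x\in Y(\Pi)$. By \eqref{eq:IC}, linearity and continuity, $v_b(x(b,\Pi'))\ge v_b(x)$ for every $b\in\cB$.

The function $v_b(y)-v_b(x)$ is continuous and affine in each of $b$ and $y$. For such a function on two convex sets, one of them compact, the minimax theorem of \citet{Sion} gives
\[
\max_{y\in Y(\Pi')}\inf_{b\in\cB}\,[v_b(y)-v_b(x)]=\inf_{b\in\cB}\max_{y\in Y(\Pi')}[v_b(y)-v_b(x)]\ge0.
\]
So $Y$ is self-sustaining, and Lemma~\ref{lem:corridor}(a) gives (ii).

(ii)$\Rightarrow$(iii). By compactness, all corridors are nonempty. Open at any point of $C^\infty(\Pi_0)$. Suppose the current outcome is $x\in C^\infty(\Pi)$ and $\Pi'$ is disclosed. Then $x\in X(\Pi')$, and some $y\in C^\infty(\Pi')$ has $y\succeq x$. Move to the point $x'\in C^\infty(\Pi')$ given by Lemma~\ref{lem:corridor}(b). This defines a tight rule by induction on the length of the history.

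(iii)$\Rightarrow$(i) was shown after the definition.

Finally, let $C^\infty_r$ denote the corridors for $g_r$. They are nonempty for $r>R(\cB)$ and shrink as $r$ falls. By the nested-compact-sets argument in Lemma~\ref{lem:corridor}(a), the sets $\bigcap_{r>R(\cB)}C_r^\infty(\Pi)$ are nonempty and self-sustaining. They meet the target $g_{R(\cB)}$, which therefore satisfies (ii).
\end{proof}

The recursion approximates the minimal regret at a uniform rate.

\begin{proposition}[Finite Lookahead]\label{prop:look}\ \\
Take the standard family, a convex $\cB$, and the target $g_r$. If $C^k(\{\upi\})$ is empty, then $R(\cB)>r$. Otherwise, $R(\cB)\le r+\gamma D/(k+1)$.
\end{proposition}

\begin{remark}[Tie-Breaking]
Condition \eqref{eq:IC} lets an indifferent sender disclose. This does not affect the infimum of regret. With probability $\varepsilon$, replace the outcome of an optimal sliding quota by the uniform quota $q$ with standard $u(q,\rho)+[U^*(\Pi_n)-u^*(\pi_0)]/|A|$. This is feasible by Lemma~\ref{lem:basic}. Every best response now discloses a set of maximal value, and regret is at most $R(\cB)+\varepsilon D$ under any tie-breaking rule.
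\end{remark}

\section{When a Fixed Quota Is Optimal}

\subsection{Unrestricted Bias}

If $\cB=\R^A$, condition \eqref{eq:speed} forces $q'=q$. This solves the problem for every family $\cP$.

\begin{corollary}[Fixed Quotas for Arbitrary Families]\label{cor:fixed}\ \\
With $\Pi_0$ and $\Pi$ ranging over $\cP$,
\[
R(\R^A)=\sup_{\Pi_0}\ \min_{q}\ \sup_{\Pi\supseteq\Pi_0}\ [\gamma U^*(\Pi)-(1-\gamma)U(q,\Pi)].
\]
For the standard family, $R(\R^A)=R^Q$.
\end{corollary}

\begin{proof}
Take an optimal sliding quota and a history ending at $\Pi_0$. Its quota $q$ persists when any $\Pi\supseteq\Pi_0$ is disclosed, and the standard is then at most $U(q,\Pi)$. This gives ``$\ge$''. Conversely, open at $\Pi_0$ with the minimizing $q$, and set the standard to $U(q,\Pi_n)$.

For the standard family, the outer supremum is attained at $\Pi_0=\{\upi\}$. Replacing $\Pi$ by $\{\upi,\pi\}$, where $\pi$ is its most valuable member, preserves $U^*$ and weakly lowers $U(q,\Pi)$ to $U(q,\pi)$. The expression thus reduces to $R^Q$.
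\end{proof}

The last statement recovers Theorems~1 and~2 of BGL. The next result finds all bias sets, convex or not, for which their Theorem~1 is true.

\begin{theorem}[The Domain of the Quota Theorem]\label{thm:domain}\ \\
Fix $A$, $\gamma\in(0,1)$ and any nonempty $\cB$. A quota rule is optimal among decision rules for every $(\Omega,\rho,u,\upi)$, with the standard family, if and only if $\conv\cB+\R\mathbf 1=\R^A$.
\end{theorem}

\begin{proof}
Sufficiency is essentially BGL's argument. Given a decision rule, let $q$ be its marginal at $\upi$, and consider $\Pi=\{\upi,\pi\}$. If its marginal at $\pi$ is also $q$, the receiver gets at most $U(q,\pi)$. If it is $q'\ne q$, then $\sup_{b\in\cB}b\cdot(q-q')=\infty$. Some type then strictly prefers $\upi$, and the receiver again gets at most $U(q,\pi)$. So the rule has regret at least $R^Q$.

For necessity, note that a proper convex subset of $\R^A$ lies in a closed half-space. Hence there are $d\ne0$ with $\sum_ad(a)=0$ and $K\ge0$ such that $b\cdot d\ge-K$ on $\cB$. Rescale so that $d=d^+-d^-$, where $d^+,d^-\in\Delta A$ have disjoint supports.

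Take two equally likely states and $\upi=\pi_0$. The actions in the support of $d^+$ are \emph{risky}: they pay $H$ in one state and $-M$ in the other, where $M>H>4K$. All other actions pay $0$. A quota with mass $\theta$ on risky actions has regret $(1-\gamma)\theta(M-H)/2$ at $\pi_0$, and at least $\gamma H/2-(1-\gamma)\theta H$ at $\pi_1$. The weighted average that eliminates $\theta$ gives
\[
R^Q\ge\frac{M-H}{M+H}\cdot\frac{\gamma H}2 .
\]

Now assign the outcome $(d^-,0)$ to experiments with $u^*(\pi)<H/4$, and $(d^-+d/4,H/16)$ to the rest. To see that the latter is feasible, let $p$ be the probability of a risky action at a peak of $\pi$. Then $p\ge u^*(\pi)/H\ge1/4$. Playing $d^+$ on a fraction $1/(4p)$ of those occasions, and $d^-$ otherwise, gives the required marginal with payoff $u^*(\pi)/(4p)\ge H/16$. Ignoring the signal gives the same marginal with a negative payoff, so a mixture yields exactly $H/16$.

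Every type strictly prefers the second outcome, because $H/16>K/4$. The regret of this decision rule is therefore at most
\[
\max\{\gamma H/4,\ \gamma H/2-(1-\gamma)H/16\}<\gamma H/2.
\]
This bound does not depend on $M$, so it is below $R^Q$ for large $M$.
\end{proof}

\subsection{Bounded Bias}

Take the standard family and $\cB=\{b:\max_ab(a)-\min_ab(a)\le B\}$, and write $R(B)$ for the minimal regret. Condition \eqref{eq:speed} becomes
\[
B\,\|q'-q\|\le s'-s.
\]
Let $\uU(q)=\min\{s:(q,s)\in X(\upi)\}$ be the lowest standard at which the quota $q$ can open. The budget released by disclosing $\pi$ is roughly $U(q,\pi)-\uU(q)$, which lies in $[0,D]$. Crediting the receiver with a multiple $\lambda\ge0$ of this budget gives the static problem
\[
\Psi(\lambda)=\min_q\sup_\pi\ \Big\{\gamma u^*(\pi)-(1-\gamma)\Big[U(q,\pi)+\lambda\big(U(q,\pi)-\uU(q)\big)\Big]\Big\}.
\]
The function $\Psi$ is nonincreasing, and $R^Q-(1-\gamma)\lambda D\le\Psi(\lambda)\le R^Q$. If $R^Q=R^0$, a quota rule is trivially optimal for every $B$. The following theorem covers all other environments.

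\begin{theorem}[The Value of a Bound on the Bias]\label{thm:bounded}\ \\
Suppose $R^Q>R^0$. There is a constant $c>0$, independent of $B$, such that
\[
R(B)\le\Psi\Big(\frac c{1+B}\Big)\ \text{ for all }B\ge0,\qquad R(B)\ge\Psi\Big(\frac D{B-D}\Big)\ \text{ for all }B>D.
\]
In addition:
\begin{enumerate}[(a)]
\item A quota rule is an optimal mechanism for some finite $B$ if and only if $\Psi(\lambda)=R^Q$ for some $\lambda>0$.
\item If some optimal quota has full support, then $R(B)<R^Q$ for every finite $B$, and $R^Q-R(B)=\Theta(1/B)$ as $B\to\infty$. The support condition always holds when $|A|=2$.
\end{enumerate}
\end{theorem}

The upper bound comes from an explicit rule. The receiver mostly follows a fixed quota, and with small probability he plays a moving average of the peaks of recent disclosures. Recent peaks are nearly efficient, and averaging them keeps the quota from moving too fast.

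The support condition in (b) cannot be omitted. Let the state be two independent fair coins, with $\upi=\pi_0$ and $\gamma=1/2$. The receiver may abstain for a payoff of $0$, or bet on either side of either coin, winning $1$ or losing $5$. Abstaining has regret $1/2$. If $q$ puts mass $\theta$ on bets, then $\uU(q)=-2\theta$. Revealing only the coin with less mass gives $u^*=1$ and $U\le-\theta/2$. Hence $\Psi(1/3)=R^Q=1/2>R^0=0$, and a fixed quota is optimal for $B\ge24$.

\section{Binary Actions}

Let $A=\{0,1\}$, take the standard family, and identify $q$ with the probability of action~$1$.

\subsection{Optimal Binary Sliding Quota}

Condition \eqref{eq:speed} is unchanged if $\cB$ is replaced by the closed convex hull of $\cB\cup\{0\}$. By Theorem~\ref{thm:main}, every convex $\cB$ therefore reduces to
\[
-B_-\le b(1)-b(0)\le B_+,\qquad B_-,B_+\in[0,\infty].
\]
Use the conventions $z/\infty=0$, $0/0=0$, and $z/0=\infty$ for $z>0$. The moves of a tight rule then satisfy
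\begin{equation}\label{eq:speed2}
-\frac{s'-s}{B_+}\le q'-q\le\frac{s'-s}{B_-}.
\end{equation}

Fix $r\ge R^0$. An \emph{opening} is a point $(q_0,s_0)\in X(\upi)$ with $s_0\ge g_r(\{\upi\})$. Given an opening, let
\[
S(\Pi)=\max\{s_0,g_r(\Pi)\},\qquad [l(\Pi),h(\Pi)]=\{q:(q,S(\Pi))\in X(\Pi)\}.
\]
The interval is nonempty because $s_0\le S(\Pi)\le U^*(\Pi)$. We abbreviate $l(\{\upi,\pi,\pi'\})$ to $l(\pi,\pi')$, and similarly for other arguments.

\begin{theorem}[Three Experiments Suffice]\label{thm:binary}\ \\
For $r\ge R^0$, we have $R(\cB)\le r$ if and only if some opening satisfies
\begin{gather}
l(\pi)-\frac{S(\pi)-s_0}{B_-}\le q_0\le h(\pi)+\frac{S(\pi)-s_0}{B_+}\quad\text{for all }\pi,\label{eq:one}\\
l(\pi,\pi')-\frac{S(\pi')-S(\pi)}{B_-}\le h(\pi,\pi'')+\frac{S(\pi'')-S(\pi)}{B_+}\label{eq:three}
\end{gather}
for all $\pi,\pi',\pi''$ with $u^*(\pi)\le\min\{u^*(\pi'),u^*(\pi'')\}$. In that case the following rule has regret at most $r$: when $\Pi$ is disclosed, set the standard to $S(\Pi)$ and move the quota to the nearest point of $[\uq(\Pi),\bar q(\Pi)]$, where
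\[
\uq(\Pi)=\sup_{\Pi'\supseteq\Pi}\Big[l(\Pi')-\frac{S(\Pi')-S(\Pi)}{B_-}\Big],\qquad
\bar q(\Pi)=\inf_{\Pi'\supseteq\Pi}\Big[h(\Pi')+\frac{S(\Pi')-S(\Pi)}{B_+}\Big].
\]
\end{theorem}

BGL's optimal binary quota balances two errors, one on each side. The experiments $\pi'$ and $\pi''$ play those roles here. The new experiment $\pi$ is disclosed first, and it uses up budget before the receiver learns in which direction he must move.

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
If $R(\cB)\le r$, Theorem~\ref{thm:main} gives a rule that is tight for $g_r$. Since $g_r$ is monotone, the standard after any history ending at $\Pi$ is $S(\Pi)$. The quota thus lies in $[l(\Pi),h(\Pi)]$. Applying \eqref{eq:speed2} to the disclosure of $\pi$ gives \eqref{eq:one}. Applying it to a subsequent disclosure of either $\pi'$ or $\pi''$ shows that the quota after $\pi$ lies between the two sides of \eqref{eq:three}.

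Conversely, assume \eqref{eq:one} and \eqref{eq:three}. Let $\Pi',\Pi''\supseteq\Pi$, and let $\pi,\pi',\pi''$ be most valuable members of $\Pi,\Pi',\Pi''$. The set $\{\upi,\pi,\pi'\}$ is contained in $\Pi'$ and has the same standard, so $l(\Pi')\le l(\pi,\pi')$. Likewise $h(\Pi'')\ge h(\pi,\pi'')$. Thus \eqref{eq:three} yields
\[
l(\Pi)\le\uq(\Pi)\le\bar q(\Pi)\le h(\Pi),
\]
and the proposed outcomes are feasible. In the same way, \eqref{eq:one} places $q_0$ in the initial interval.

For $\Pi\subseteq\Pi'$, the definition gives $\uq(\Pi')\le\uq(\Pi)+[S(\Pi')-S(\Pi)]/B_-$. If the quota rises, it moves from a point $q\ge\uq(\Pi)$ to $\uq(\Pi')$, so \eqref{eq:speed2} holds. Falls are symmetric. The rule is therefore a sliding quota that guarantees $g_r$.
\end{proof}

\subsection{Binary States}

Let $\omega=\pm1$ be equally likely, $u(a,\omega)=a\omega$, $\upi=\pi_0$, $\gamma=1/2$, and $B_-=B_+=B\in(0,\infty]$. Write $r(B)=2R(B)$ for minimal ordinary regret, and let
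\[
\phi(\sigma)=\frac{(1-\sigma/B)^+}{1+\sigma}.
\]

\begin{proposition}[Exact Regret with Binary States]\label{prop:example}\ \\
(a) For every $B$, $r(B)=\max\{r_1,r_2\}$, where
\[
r_1=\sup_{0<\sigma\le1}\frac{\sigma(1-\sigma)}2\,\phi(\sigma),\qquad
r_2=\sup_{0<\sigma,\tau\le1}\frac{\sigma\tau}{\sigma+\tau}\cdot\frac{1-\tau}{1+\tau}\,\phi(\sigma).
\]
(b) The best quota rule has ordinary regret $r(\infty)=\frac32-\sqrt2$. For $B\ge1$, no decision rule does better.
\end{proposition}

Numerically, $r(1)\approx0.0567$, against $r(\infty)\approx0.0858$. Part (b) shows that none of this gain is available to a receiver who conditions only on the chosen experiment and its signal. Decision rules and general mechanisms are equally good under unrestricted bias, but here they differ for every finite $B\ge1$.

\section{General Preferences}

\paragraph{State-Dependent Biases.}
Suppose the sender's utility is $u(a,\omega)+b(a,\omega)$, with $b$ in a convex subset of $\R^{A\times\Omega}$. Let $q$ now denote the joint distribution of action and state. The proof of Theorem~\ref{thm:main} used only that $X(\Pi)$ is compact, convex and increasing, and that $v_b(q,s)=s+b\cdot q$. The theorem therefore holds unchanged, with regret measured against $U^*(\Pi)$. This benchmark may now exceed what a receiver who knows the sender can implement.

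\paragraph{Nonconvex Sets of Biases.}
Convexity cannot be dropped from Theorem~\ref{thm:main}. Take two equally likely states and $\cP=\{\{\pi_0\},\{\pi_0,\pi_1\}\}$. Action $0$ pays $0$, while actions $1$ and $2$ pay $1$ in the good state and $-2$ in the bad one. Let $\cB=\{(0,-10,0),(0,0,-10)\}$. The receiver guarantees $U^*$ by letting a sender who discloses $\pi_1$ choose between actions $1$ and $2$ in the good state, and taking action $0$ otherwise. A sliding quota with this guarantee must shift mass $1/2$ onto these actions while raising the standard by $1/2$. The shift costs one of the types at least $5/2$, which violates \eqref{eq:speed}.

\section{Conclusion}

For every convex set of biases, the receiver can do no better than to let the quota move as his own gains compensate the sender. The fixed quota is the case in which no gain is large enough. Two questions remain open. With three or more actions, we obtain the minimal regret from a convergent recursion and have no formula like that of Theorem~\ref{thm:binary}. We also do not characterize the best decision rule under bounded bias, which Proposition~\ref{prop:example} shows to be a different problem.

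\appendix
\section{Omitted Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(a) The strategies for $\pi$ form a convex, weak$^*$ compact subset of $L^\infty(\pi)^A$, and $X(\pi)$ is a continuous linear image of this set. Its support function is
\[
(y,z)\mapsto\int\max_a\,[y(a)+zu(a,\mu)]\,d\pi(\mu).
\]
The integrand is convex in $\mu$, which gives Blackwell monotonicity. It is continuous in $\mu$, so $\pi\mapsto X(\pi)$ has a closed graph. The union over $\Pi$ is then compact, and so is its convex hull. Ignoring the signal yields $(q,u(q,\rho))$.

(b) In each state, any two lotteries over actions differ in payoff by at most $D$. An action with marginal $q$ can be converted into one with marginal $q'$ by changing it with total probability $\|q-q'\|$. This changes the payoff by at most $D\|q-q'\|$.

(c) Let $\kappa=\min_aq(a)$, and let $(p,t)$ be a peak. Then $q=\kappa p+(1-\kappa)p'$ for some $p'\in\Delta A$. Mixing the peak with $(p',u(p',\rho))$ gives marginal $q$ and payoff $u(q,\rho)+\kappa[t-u(p,\rho)]$. Finally, $u(p,\rho)\le u^*(\pi_0)$.
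\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:look}]
The first claim follows from Theorem~\ref{thm:main}. For the second, open in $C^k(\{\upi\})$. Revise the outcome only when the disclosed value exceeds its level at the last revision, or at the opening, by more than $D/(k+1)$. This happens at most $k$ times. At the $j$th revision, use Lemma~\ref{lem:corridor}(b) to move into $C^{k-j}$ of the disclosed set. This is a sliding quota rule. Its regret is at most $r$ at the opening and at each revision, and grows by at most $\gamma D/(k+1)$ in between.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Let $G=R^Q-R^0>0$. Then $D>0$. Also $\gamma>0$, since for $\gamma=0$ the marginal of a peak of $\upi$ attains $R^0$.

\medskip\noindent\emph{Lower bound.}
Let $B>D$ and $\lambda=D/(B-D)$. Let an optimal sliding quota open at $(q_0,s_0)$ and move to $(q,s)$ when $\pi$ is disclosed. By Lemma~\ref{lem:basic}(b) and \eqref{eq:speed},
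\[
s\le U(q,\pi)\le U(q_0,\pi)+\frac DB(s-s_0).
\]
Rearranging gives $s\le U(q_0,\pi)+\lambda[U(q_0,\pi)-s_0]$. Since $s_0\ge\uU(q_0)$ and $\pi$ is arbitrary, $R(B)\ge\Psi(\lambda)$.

\medskip\noindent\emph{Upper bound.}
Set
\begin{gather*}
L=\frac G{2(1-\gamma)},\qquad N=1+\frac{(1-\gamma)D}{\gamma L},\qquad c=\min\Big\{1,\frac L{4D},\frac L{8N}\Big\},\\
\lambda=\frac c{1+B},\qquad\theta=\frac{2\lambda}L .
\end{gather*}
Then $\lambda\le1$, $\theta D\le1/2$ and $B\theta N\le1/4$. Let $r=\Psi(\lambda)$, let $q$ attain this minimum, and write $f=f_r$. We have $r\ge R^Q-(1-\gamma)\lambda D\ge R^0+G/2$. Hence every value $t=U^*(\Pi)$ satisfies $t-f(t)\ge L$.

Consider a history $\Pi_0\subseteq\dots\subseteq\Pi_n$ with final value $t$. Define
\[
e=(f(t)-\uU(q))^+\le D,\qquad w=\Big(q,\ \uU(q)+\frac e{1+\lambda}\Big).
\]
The definition of $\Psi$ gives $e\le(1+\lambda)[U(q,\Pi_n)-\uU(q)]$, so $w\in X(\Pi_n)$.

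Fix a peak for each set in $\cP$. For each real $\xi\le t$, let $z_\xi$ be the peak of the first set in the history with value at least $\xi$. Later disclosures do not alter $z_\xi$. Its payoff is at least $\xi$ and is nondecreasing in $\xi$. Assign to the history the outcome
\[
x=(1-\theta e)\,w+\theta e\,y,\qquad\text{where } y=\frac1L\int_{t-L}^tz_\xi\,d\xi .
\]
By convexity, $x\in X(\Pi_n)$. The payoff of $y$ is at least $t-L/2\ge f(t)+L/2$.

This outcome meets the target. If $e=0$, its payoff is $\uU(q)\ge f(t)$. If $e>0$, the payoff of $w$ is at least $f(t)-\lambda e$, so that of $x$ is at least $f(t)-\lambda e+\theta eL/2=f(t)$.

It remains to check \eqref{eq:speed}. Use primes for quantities after one more disclosure, so that $e'\ge e$. If $e'=0$, then $x'=x$. Otherwise, write
\begin{gather*}
x'-x=(1-\theta e')(w'-w)+\theta(e'-e)(y'-w)+\theta e\,(y'-y),\\
y'-y=\frac1L\int_t^{t'}(z_\xi-z_{\xi-L})\,d\xi .
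\end{gather*}
The first term of $x'-x$ raises the payoff by at least $(e'-e)/4$. The second does not lower it, since the payoff of $y'$ exceeds $f(t')=\uU(q)+e'$, which is at least that of $w$. The third does not lower it, by monotonicity of the payoff of $z_\xi$.

The quota moves by at most $\theta(e'-e)+\theta e(t'-t)/L$. If $e>0$, then $t'-t=(e'-e)(1-\gamma)/\gamma$. So in all cases it moves by at most $\theta N(e'-e)$. As $B\theta N\le1/4$, condition \eqref{eq:speed} holds, and $R(B)\le\Psi(\lambda)$.

\medskip\noindent\emph{Parts (a) and (b).}
Part (a) follows from the two bounds and the monotonicity of $\Psi$.

For (b), let $q^*$ be an optimal quota with $\kappa=\min_aq^*(a)>0$. Let $t_0=u^*(\pi_0)$, attained by the action $a_0$. Given $\lambda>0$, set $\nu=\lambda\kappa/(1+\lambda\kappa)$ and $q=(1-\nu)q^*+\nu\delta_{a_0}$. Then
\[
U(q,\pi)\ge(1-\nu)U(q^*,\pi)+\nu t_0,\qquad \uU(q)\le(1-\nu)u(q^*,\rho)+\nu t_0 .
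\]
By Lemma~\ref{lem:basic}(c),
\[
\lambda[U(q,\pi)-\uU(q)]\ge\lambda(1-\nu)\kappa[u^*(\pi)-t_0]=\nu[u^*(\pi)-t_0].
\]
The square bracket in the definition of $\Psi$ is thus at least $(1-\nu)U(q^*,\pi)+\nu u^*(\pi)$. It follows that $\Psi(\lambda)\le R^Q-\nu G$. Combining this with the two bounds,
\[
\frac{c\kappa G}{1+B+c\kappa}\le R^Q-R(B)\le\frac{(1-\gamma)D^2}{B-D},
\]
where the left inequality holds for all $B$ and the right one for $B>D$.

Finally, let $A=\{0,1\}$, and suppose that always taking action $0$ is an optimal quota. Put $m=u(0,\rho)$ and $\delta=[u^*(\pi_1)-m]/2$. Then $R^Q=\gamma u^*(\pi_1)-(1-\gamma)m$, and $G>0$ forces $\delta>0$. Consider a quota $0<q\le\delta/D$ for action $1$.

If $u^*(\pi)\ge m+\delta$, a peak of $\pi$ takes action $1$ with probability at least $\delta/D$. Mixing it with action $0$ gives $U(q,\pi)\ge m+q\delta$, so regret is at most $R^Q-(1-\gamma)q\delta$. If $u^*(\pi)<m+\delta$, regret is at most $R^Q-\gamma\delta+qD$. A small $q$ is therefore strictly better, a contradiction. The argument for action $1$ is symmetric.
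\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
In this proof $r$ denotes ordinary regret, so the target at value $t$ is $t-r$. Every outcome satisfies $s\le\min\{q,1-q\}$, and $X(\pi_0)=[0,1]\times\{0\}$. Whenever $0<t\le p\le1-t$, there is a two-signal experiment $\pi[p,t]$ whose high signal occurs jointly with $\omega=\pm1$ with probability $(p\pm t)/2$. Its outcome set is the parallelogram with vertices $(0,0)$, $(p,t)$, $(1,0)$ and $(1-p,-t)$.

\medskip\noindent\emph{Step 1: A linear program.}
For $\sigma,\tau\in(0,1]$, let $t_c=\sigma\tau/(\sigma+\tau)$, $p_c=\tau/(\sigma+\tau)$, and
\begin{gather*}
P=\{(p,t):t\le p\le1-t,\ t\ge\sigma p,\ t\ge\tau(1-p)\},\\
J(p,t)=\phi(\sigma)(1-p-t)+\phi(\tau)(p-t).
\end{gather*}
We claim that
\begin{equation}\label{eq:LP}
\sup_{\sigma,\tau}\ t_c\max_PJ=\max\{r_1,r_2\}.
\end{equation}
The vertices of $P$ are $(\frac12,\frac12)$, $(\frac\tau{1+\tau},\frac\tau{1+\tau})$, $(\frac1{1+\sigma},\frac\sigma{1+\sigma})$ and $(p_c,t_c)$. At the first, $J=0$. At each of the next two, the supremum of $t_cJ$ is $r_2$. At the last, the supremum over $\sigma=\tau$ is $r_1$. It remains to bound the last vertex in general.

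If $\phi(\tau)=0$, it does no better than the second vertex, because $1-p_c-t_c\le(1-\tau)/(1+\tau)$. The case $\phi(\sigma)=0$ is symmetric. Otherwise, $J(p_c,t_c)=j(p_c+t_c)+j(1-p_c+t_c)$, where
\[
j(x)=(1-x)\big[1-(1+1/B)t_c/x\big]
\]
is concave for $x>0$. Hence $J(p_c,t_c)\le2j(\frac12+t_c)\le(1-2t_c)\phi(2t_c)$, and $t_cJ(p_c,t_c)\le r_1$. This proves \eqref{eq:LP}.

\medskip\noindent\emph{Step 2: The lower bound in (a).}
Take a sliding quota with regret $r$, and any $\sigma,\tau$ and $(p,t)\in P$. Let $(q,s)$ be the outcome after $\pi[p,t]$ is disclosed. Put $t'=t+\frac\sigma{1+\sigma}(1-p-t)\le\frac12$, and let $(q',s')$ be the outcome after $\pi[1-t',t']$ is disclosed next. The line of slope $\sigma$ through $(p,t)$ passes through $(1-t',t')$ and lies weakly above both outcome sets.

If $\sigma\le B$, this gives
\[
s'\le t+\sigma(q'-p)\le t+\sigma(q-p)+\frac\sigma B(s'-s).
\]
Using $s\ge t-r$ and $s'\ge t'-r$, we obtain
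\[
q-p\ge\phi(\sigma)(1-p-t)-r/\sigma .
\]
If $\sigma>B$, the same inequality follows from $t-r\le s\le t+\sigma(q-p)$. Symmetrically, $p-q\ge\phi(\tau)(p-t)-r/\tau$. Adding the two gives $r\ge t_cJ(p,t)$. By \eqref{eq:LP}, $r\ge\max\{r_1,r_2\}$.

\medskip\noindent\emph{Step 3: The upper bound in (a).}
Let $r=\max\{r_1,r_2\}>0$ and open at $(\frac12,0)$. The standard at value $t$ is $(t-r)^+$. We verify the conditions of Theorem~\ref{thm:binary}, writing $t=u^*(\pi)$.

Condition \eqref{eq:one} is immediate if $t\le r$. Otherwise, let $\sigma=t/(1-t)$ and $z=(1-\sigma/B)^+$. Mixing a peak with $(0,0)$ shows that $l(\pi)\le(t-r)/\sigma$. Since $r\ge r_1\ge(t-\sigma/2)z$ and $t\le\sigma$,
\[
(t-r)z\le tz(1-z)+\sigma z^2/2\le\sigma(z-z^2/2)\le\sigma/2 .
\]
Dividing by $\sigma$ gives the left inequality in \eqref{eq:one}. The right one is symmetric.

If $t\le r$, then \eqref{eq:three} follows from \eqref{eq:one}. So let $t>r$, let $(p,t)$ be a peak of $\pi$, and let $t',t''\ge t$ be the values of $\pi',\pi''$. The upper boundary of $X(\{\pi,\pi'\})$ is concave, starts at $(0,0)$, lies weakly below the diagonal, and rises to $t'$. It therefore has a supporting line at $(l(\pi,\pi'),t'-r)$ with a slope $\sigma\in(0,1]$. Likewise, $X(\{\pi,\pi''\})$ has a supporting line at $(h(\pi,\pi''),t''-r)$ with a slope $-\tau\in[-1,0)$. Let these lines have height $t$ at $p_1$ and $p_2$, respectively.

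The lines lie weakly above $(0,0)$, $(1,0)$, $(p,t)$, and the peaks of $\pi'$ and $\pi''$, respectively. Hence
\begin{gather*}
p_1\le\min\{p,t/\sigma\},\qquad p_2\ge\max\{p,1-t/\tau\},\\
t'-t\le\frac\sigma{1+\sigma}(1-t-p_1),\qquad t''-t\le\frac\tau{1+\tau}(p_2-t).
\end{gather*}
Also $l(\pi,\pi')=p_1+(t'-t-r)/\sigma$ and $h(\pi,\pi'')=p_2-(t''-t-r)/\tau$. The left side of \eqref{eq:three} minus the right side is thus at most $F(p_1,p_2,t)-r/t_c$, where
\[
F(p_1,p_2,t)=p_1-p_2+\phi(\sigma)(1-t-p_1)+\phi(\tau)(p_2-t).
\]
The function $F$ increases in $p_1$ and decreases in $p_2$. By \eqref{eq:LP}, it suffices to show that $F\le\max_PJ$.

Suppose $t\le t_c$. Then $F\le F(t/\sigma,1-t/\tau,t)$. This bound is nondecreasing in $t$, because $(1+\sigma)\phi(\sigma)\le1$ and $(1+\tau)\phi(\tau)\le1$. At $t=t_c$ it equals $J(p_c,t_c)$.

Suppose $t>t_c$. The intervals $[p_1,p_2]$, $[t,1-t]$ and $[1-t/\tau,t/\sigma]$ are nonempty and intersect pairwise, so they share a point $\hat p$. Then $(\hat p,t)\in P$ and $F\le F(\hat p,\hat p,t)=J(\hat p,t)$. This completes the proof of (a).

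\medskip\noindent\emph{Step 4: Part (b).}
The quota $1/2$ earns at least $t/[2(1-t)]$ from an experiment of value $t$. Its regret is therefore at most the value of $r_1$ at $B=\infty$, which is $\frac32-\sqrt2$. With Step~2, this gives $r(\infty)=\frac32-\sqrt2=t_*^2$, where $t_*=1-1/\sqrt2$.

Suppose $B\ge1$ and some decision rule has regret $r<t_*^2$. Let $(q,s)$ be its outcome at $\pi=\pi[t_*,t_*]$. Since $\pi_0$ yields payoff $0<t_*-r$, the sender with $\{\pi_0,\pi\}$ must choose $\pi$. Therefore
\[
t_*-r\le s\le t_*,\qquad q\le1-s\,\frac{1-t_*}{t_*}.
\]
Take $t\in(s+r,\frac12)$, which is possible because $t_*+t_*^2<\frac12$. Let $(q',s')$ be the outcome at $\pi'=\pi[1-t,t]$. Every sender with $\{\pi_0,\pi,\pi'\}$ must choose $\pi'$, and $s'\ge t-r>s$. The type with $b(1)-b(0)=-1$ does so only if $s'-s\ge q'-q$. Feasibility gives $q'\ge s'(1-t)/t$, so
\[
q\ge q'-(s'-s)\ge s(1-t)/t.
\]
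Letting $t\downarrow s+r$ and combining the two bounds on $q$,
\[
1\ge s\,\frac{1-2t_*}{t_*}+\frac s{s+r}.
\]
The right side increases in $s$. At $s=t_*-r$ it equals $2(t_*-r)(1-t_*)/t_*>2(1-t_*)^2=1$, a contradiction.
\end{proof}

\end{document}
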